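\documentclass[a4paper, 11pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[english]{babel}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Aistleitner, Mahatab and Munsch that the maximum of
$|\zeta(1+it)|$ over $[\sqrt{T},T]$ is at least $e^\gamma(\log_2 T+\log_3 T-C)$. The proof uses no resonator.
It consists of one application of the pigeonhole principle, followed by an average of $\log|\zeta|$ over all
differences of points in the same box. The only facts needed about the distribution of primes are the
estimates of Chebyshev and Mertens.
\end{abstract}

\title[Extreme values of zeta by the pigeonhole principle]{Extreme values of the zeta function on the 1-line
by the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

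By a theorem of Levinson~\cite{lev} from 1972, which sharpens a result of Littlewood, the inequality
$|\zeta(1+it)| \geq e^\gamma \log_2 t - \mathcal{O}(1)$ has arbitrarily large solutions $t$.\footnote{Here
$\zeta$ is the Riemann zeta function, $\gamma$ is Euler's constant, and $\log_2=\log\log$,
$\log_3=\log\log\log$, and so on.} In 2006 Granville and Soundararajan~\cite{gse} found values of size
\begin{equation} \label{gs}
e^\gamma \left( \log_2 T + \log_3 T - \log_4 T - \mathcal{O}(1) \right)
\end{equation}
below height $T$, and conjectured that the maximum over $[T,2T]$ equals
$e^\gamma(\log_2 T+\log_3 T+C_1+o(1))$ for a constant $C_1$. The term $\log_4 T$ was removed by Aistleitner,
Mahatab and Munsch~\cite{amm}.\\

Their proof belongs to the resonance method of Soundararajan~\cite{sound} and Hilberdink~\cite{hilb}, in the
``long resonator'' form that originates in~\cite{aist}. They replace $\zeta(1+it)$ by a truncated Euler
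product, and integrate it against a Gaussian times $|R(t)|^2$, where
$$
R(t)=\prod_{p\leq X}\Big(1-\Big(1-\frac pX\Big)p^{it}\Big)^{-1}, \qquad X\asymp \log T\log_2 T.
$$
This integral is compared with the total mass of the weight by means of the Fourier transform and complete
multiplicativity, and the ranges $|t|<\sqrt T$ and $|t|>T$ are then removed from both. The later refinements
and generalizations known to us, such as those of Dong and Wei~\cite{dw} and of Yang, Zhao and
Zhou~\cite{yzz}, keep this scheme. The purpose of this note is to obtain the same theorem by a counting
argument.

\begin{theorem}[Aistleitner, Mahatab and Munsch] \label{th1}
For some absolute constant $C$ and every sufficiently large $T$, we have
$$
\max_{t \in [\sqrt{T},T]} |\zeta(1+it)| \geq e^\gamma \left( \log_2 T + \log_3 T - C \right).
$$
\end{theorem}

The proof below needs no resonator, no smoothing kernel and no mean value integrals. It works with the
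absolutely convergent series for $\log\zeta$ just to the right of the 1-line, so it also needs no truncation
of $\zeta$ and no zero-free region. The range $[\sqrt T,T]$ comes for free, since $t$ is found as the distance
between two multiples of $\sqrt T$ in $[0,T]$.\\

The closest earlier argument is the proof of~\eqref{gs} in~\cite[Section 6]{gse}. There Dirichlet's
approximation theorem supplies a number $t$ such that $p^{it}$ is close to $1$ for all small primes $p$. The
positivity of the Fej\'er kernel then shows that the large primes do no harm at one of the multiples $nt$,
$n\leq(\log_2T)^2$; see also~\cite[Lemma 3]{sound2}. Passing to a multiple magnifies the errors, so every small
prime is approximated to within a negative power of $\log_2 T$. This is what costs the term $\log_4 T$.\\

We keep the plan of treating small primes by the pigeonhole principle and large primes by positivity. However,
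we take many points from one box, and use their differences in place of the multiples of a single number. The
set of differences carries its own positivity, and no error is magnified. We can therefore let the accuracy
depend on the prime, and spend only a bounded number of arcs on a prime of size comparable to $X$. The size of
$X$, the accuracy $p/X$ and the estimate for $\sum_{p\leq X}\log(X/p)$ are taken over from the resonator
of~\cite{amm}, whose weights go back to~\cite{hilb}. The other devices also have precedents. The use of the
pigeonhole principle to the right of the 1-line is due to Bohr and Landau (see~\cite[Chapter VIII]{titch}), and
a related sorting into classes gives large values of $L(1,\chi_d)$ in~\cite[Theorem 5b]{gsd}. Positivity of a
sum over all pairs from a set is a classical tool; Darbar, Kerr, Munsch and Shparlinski~\cite{dkms} recently
combined it with a resonator to treat ratio sets of characters.

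\section{Proof of Theorem~\ref{th1}}

We first move into the half-plane of absolute convergence.

\begin{lemma} \label{lemma1}
If $1\leq t\leq T$ and $\sigma=1+1/T$, then $\zeta(1+it)=\zeta(\sigma+it)+\mathcal{O}(1)$.
\end{lemma}

\begin{proof}
Differentiating the formula $\zeta(s)=\frac{s}{s-1}-s\int_1^\infty \{u\}u^{-s-1}\,du$, valid for
$\operatorname{Re}s>0$, gives $|\zeta'(s)|\leq 2+|s|\ll T$ on the segment from $1+it$ to $\sigma+it$. This
segment has length $1/T$.
\end{proof}

The letter $q$ always denotes a prime power, and $b_q=1/m$ when $q=p^m$. By the Euler product,
\begin{equation} \label{euler}
\log|\zeta(\sigma+it)|=\sum_q \frac{b_q}{q^\sigma}\cos(t\log q) \qquad (\sigma>1).
\end{equation}
We use the estimates of Chebyshev and Mertens~\cite[Section 2.2]{mv} in the form\footnote{The usual statements
are $\pi(x)\ll x/\log x$ and $\prod_{p\leq x}(1-1/p)^{-1}=e^\gamma\log x+\mathcal{O}(1)$. To the first, add the
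$\mathcal{O}(\sqrt x\log x)$ higher powers. In the second, take logarithms and discard the terms with $p^m>x$,
whose sum is at most $\sum_{p}\min(2/x,2/p^2)\ll x^{-1/2}$.}
\begin{equation} \label{cm}
\Pi(x):=\sum_{q\leq x}1\ll\frac{x}{\log x},\qquad
\sum_{q\leq x}\frac{b_q}{q}=\log_2x+\gamma+\mathcal{O}\left(\frac1{\log x}\right)\qquad(x\geq2).
\end{equation}

Let $T$ be large, and put $\sigma=1+1/T$ and $X=c\log T\log_2T$, where $c>0$ is a small constant. For each
$q\leq X$, partition the unit circle into $\lceil X/q\rceil$ equal arcs. Put two real numbers $t,t'$ in the same
\emph{box} if $q^{it}$ and $q^{it'}$ lie in the same arc for every $q\leq X$. The number $B$ of boxes satisfies
\begin{equation} \label{boxes}
\log B\leq\sum_{q\leq X}\log\frac{2X}{q}=\Pi(X)\log2+\int_2^X\frac{\Pi(u)}{u}\,du\ll\frac{X}{\log X}.
\end{equation}
Since $X/\log X\sim c\log T$, we can fix $c$ so that $B\leq T^{1/4}$ for all large $T$. There are more than
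$\sqrt T$ integer multiples of $\sqrt T$ in $[0,T]$, so some box contains $N\geq T^{1/4}$ of them, say
$t_1,\dots,t_N$. Set
$$
w_q=\frac1{N^2}\sum_{j,k=1}^N\cos\big((t_j-t_k)\log q\big)=\bigg|\frac1N\sum_{j=1}^Nq^{it_j}\bigg|^2.
$$
The second expression shows that $0\leq w_q\leq1$ for every $q$. If $q\leq X$, then the points $q^{it_j}$ lie in
an arc of length at most $2\pi q/X$, so the first expression and the inequality $\cos x\geq1-|x|$ show that
$w_q\geq1-2\pi q/X$. As $q^{-\sigma}\geq q^{-1}(1-(\log q)/T)\geq 1/q-1/T$, it follows that
$$
\frac{w_q}{q^\sigma}\geq\frac{w_q}{q}-\frac1T\geq\frac1q-\frac7X\qquad(q\leq X).
$$
Now average~\eqref{euler} over all differences $t_j-t_k$, and drop the terms with $q>X$, which are non-negative.
By~\eqref{cm} we obtain
\begin{align}
\frac1{N^2}\sum_{j,k=1}^N\log\big|\zeta\big(\sigma+i(t_j-t_k)\big)\big|
&=\sum_q\frac{b_qw_q}{q^\sigma}\geq\sum_{q\leq X}\frac{b_q}{q}-\frac{7\,\Pi(X)}{X} \nonumber\\
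&=\log_2X+\gamma+\mathcal{O}\left(\frac1{\log X}\right). \label{main}
\end{align}
The pairs with $j=k$ contribute $N^{-1}\log\zeta(\sigma)\leq T^{-1/4}\log(T+1)$ to the left-hand side, and this
can be absorbed in the error term. Fewer than $N^2$ pairs remain, and the lower bound is positive, so for some
$j\neq k$ the logarithm is at least $\log_2X+\gamma-\mathcal{O}(1/\log X)$. The number $t=|t_j-t_k|$ lies in
$[\sqrt T,T]$, and since~\eqref{euler} is even in $t$, exponentiating gives
$$
|\zeta(\sigma+it)|\geq e^\gamma\log X-\mathcal{O}(1)=e^\gamma(\log_2T+\log_3T)-\mathcal{O}(1).
$$
Theorem~\ref{th1} now follows from Lemma~\ref{lemma1}. \qed

\bigskip

We end with two remarks, which are not needed for the theorem. The first is that nothing is lost in the constant
by giving up the resonator $R$. Fix $0<\theta<1$. Using $R$, Dong and Wei~\cite[Theorem 1.1]{dw} showed that on
the interval $[T^\theta,T]$ one may take any
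$$
C>1+\log\log4-\log(1-\theta)=1.3266\ldots-\log(1-\theta).
$$
In the proof above, use the multiples of $T^\theta$, and take $K_q=\lceil5\sqrt{X/q}\,\rceil\leq6\sqrt{X/q}$ arcs
for each $q\leq X$. Projecting the points $q^{it_j}$ onto the direction of the midpoint of their arc gives
$$
w_q\geq\cos^2\frac{\pi}{K_q}\geq1-\frac{\pi^2q}{25X}\qquad(q\leq X).
$$
By the prime number theorem, $\Pi(x)\sim x/\log x$, and the error term in the second part of~\eqref{cm} is
$o(1/\log x)$. Thus~\eqref{boxes} becomes $\log B\leq(\frac12+\log6+o(1))X/\log X$, and any
$c<(1-\theta)/(\frac12+\log6)$ leaves $N$ larger than a fixed positive power of $T$. The lower bound
in~\eqref{main} becomes $\log_2X+\gamma-(\pi^2/25+o(1))/\log X$. Hence the theorem holds on $[T^\theta,T]$ with
any
$$
C>\frac{\pi^2}{25}+\log\Big(\frac12+\log6\Big)-\log(1-\theta)=1.224\ldots-\log(1-\theta).
$$
We have not optimized the choice of $K_q$.\\

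The second remark is that the argument has the same two limitations as the long resonator. It does not place the
difference $t_j-t_k$ in a prescribed dyadic interval, as the conjecture of Granville and Soundararajan would
require. It also depends on the signs of the coefficients in~\eqref{euler}, and so it does not apply to
$1/\zeta(1+it)$.

\end{document}
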